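\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\pa}{\partial}
\newcommand{\opa}{\bar\partial_M}
\newcommand{\Ci}{\mathcal{C}^{\infty}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title[Nonvanishing of abstract Cauchy-Riemann cohomology]
{A short proof of the nonvanishing of abstract Cauchy-Riemann cohomology groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Brinkschulte, Hill and Nacinovich on the global and local cohomology of an abstract $CR$ manifold having a nondegenerate Levi form at one point. It uses two Gaussians and one telescoping sum.
\end{abstract}

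\maketitle

\section{Introduction}

An abstract $CR$ manifold $M$ need not embed in a complex manifold, even locally, and it may have no nonconstant $CR$ functions. Nevertheless one nondegenerate scalar Levi form, at one point, constrains the global cohomology of its tangential Cauchy-Riemann complex. Brinkschulte, Hill and Nacinovich \cite{BHN} showed that, if this form has $q$ negative eigenvalues, then $H^{p,q}(M)$ is infinite dimensional unless $H^{p,q+1}(M)$ fails to be Hausdorff. The purpose of this paper is to give a simpler proof.

The subject goes back to Lewy's unsolvable equation \cite{L}. H\"ormander \cite{Ho} explained that example by deriving an a priori estimate from solvability and violating it with \textsl{peak} functions. The corresponding local results for $\opa$ are due to Andreotti and Hill \cite{AH} for hypersurfaces, and to Andreotti, Fredricks and Nacinovich \cite{AFN} in higher codimension. Nacinovich \cite{N} treated more general systems. The global problem was taken up by Brinkschulte and Hill \cite{BH} for compact $M$, and then in \cite{BHN}.

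The proofs in \cite{BH,BHN} first embed $M$ in $\C^{n+k}$ to infinite order at a point, by a formal Cauchy-Kowalewski construction. They pull back the peak forms of \cite{AFN}, using a coframe which is closed to infinite order. This is done at $1+\dim H^{p,q}(M)$ different points. The resulting forms are corrected to closed ones, and an exact linear combination of these is estimated. The case $q=0$ is referred to earlier work.

We keep H\"ormander's strategy, and our phases are modelled on the quadratic parts of those in \cite{AFN,BH}. However, we construct no embedding and no adapted coframe, and we solve no equation to infinite order. In any chart adapted to $M$ at the point, $\opa$ is given by commuting operators $D_j$ with $[D_j,\bar z_l]=\delta_{jl}$. For such operators $\sum_\alpha(-\bar z)^\alpha D^\alpha/\alpha!$ is the classical formal projection onto the common kernel; see for instance Katz \cite[\S8]{K}. Our observation is that a finite section of this series can be applied \emph{directly to a cut-off Gaussian} $e^{\lambda\phi}$. Roughly, each $\bar z_j$ gains $\lambda^{-1/2}$ and each $D_j$ loses only $\lambda^{1/3}$, so that every further order improves the error by $\lambda^{-1/6}$. Moreover one point suffices, because a finite dimensional space of smooth forms is negligible against an oscillating Gaussian. All values of $p$, $q$ and $k$ are treated together, and the only theorems we quote are those of Baire and Banach.

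\section{Definitions}

Let $(M,HM,J)$ be a smooth, connected, paracompact \emph{abstract $CR$ manifold of type $(n,k)$}, with $n,k\geq1$. Thus $\dim M=2n+k$, the subbundle $HM\subset TM$ has rank $2n$ and complex structure $J$, and the sections of
\[
T^{0,1}M=\{X+iJX\mid X\in HM\}
\]
are closed under brackets. The annihilator of $HM$ in $T^*M$ is denoted by $H^oM$. The \emph{Levi form} at $\xi\in H^o_{p_0}M$ is the Hermitian form on $H_{p_0}M$ given by
\[
\mathcal L_{p_0}(\xi,X)=\xi([JX,X]),
\]
where on the right $X$ is extended to a section of $HM$.

Let $\mathcal J$ be the ideal of complex differential forms generated by the $1$-forms which vanish on $T^{0,1}M$. It satisfies $d\mathcal J\subset\mathcal J$. For $U$ open, $\Ci_{p,q}(U)$ is the Fr\'echet space of smooth sections of $\mathcal J^p/\mathcal J^{p+1}$ of degree $p+q$, and $\opa$ is induced by $d$; see \cite[\S3]{HN}. These spaces are zero for $q<0$ and for $q>n$. We write $\mathcal Z^{p,q}(U)$ for the closed forms and $H^{p,q}(U)$ for the cohomology, with its quotient topology. So $H^{p,q+1}(M)$ is Hausdorff exactly when $\opa\Ci_{p,q}(M)$ is closed.

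The local groups are $H^{p,q}((p_0))=\varinjlim_{U\ni p_0}H^{p,q}(U)$. They may be given any topology for which the maps $\mathcal Z^{p,q}(U)\to H^{p,q}((p_0))$ are continuous, which is also the only property used in \cite{BHN}.

\section{Main results}

The following are Theorems 1 and 2 of \cite{BHN}.

\begin{thm}\label{global}
Let $M$ be an abstract $CR$ manifold of type $(n,k)$. Suppose that, for some $p_0\in M$ and $\xi\in H^o_{p_0}M$, the form $\mathcal L_{p_0}(\xi,\cdot)$ is nondegenerate with exactly $q$ negative eigenvalues. Let $0\leq p\leq n+k$, and let $j$ be either $q$ or $n-q$. If $H^{p,j+1}(M)$ is Hausdorff, then $H^{p,j}(M)$ is infinite dimensional.
\end{thm}

\begin{thm}\label{local}
With the same hypotheses and notation, if $H^{p,j+1}((p_0))$ is Hausdorff, then $H^{p,j}((p_0))$ is infinite dimensional. In particular the Poincar\'e lemma for $\opa$ cannot hold at $p_0$ in both bidegrees $(p,j)$ and $(p,j+1)$.
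\end{thm}

Replacing $\xi$ by $-\xi$ exchanges $q$ and $n-q$, so it is enough to prove both theorems for $j=q$.

\section{Geometric set-up}

Choose coordinates $x=(z,t)\in\C^n\times\R^k$ on a ball $V$ centered at $p_0$, and put $z'=(z_1,\dots,z_q)$, $z''=(z_{q+1},\dots,z_n)$. Since $\xi\neq0$, a linear change of coordinates gives the following at the origin: $HM=\{dt=0\}$, $dz$ is complex linear on $HM$, $\xi=dt_1$, and
\begin{equation}\label{levi}
\mathcal L_{p_0}(\xi,X)=4\big(|dz''(X)|^2-|dz'(X)|^2\big).
\end{equation}
After shrinking $V$, the bundle $T^{0,1}M$ has a frame $L_1,\dots,L_n$ with $L_j\bar z_l=\delta_{jl}$. At the origin $L_j=\pa/\pa\bar z_j$. The $L_j$ commute, because their brackets lie in $T^{0,1}M$ and annihilate every $\bar z_l$.

Any frame of the bundle of $(p,0)$-forms on $V$ identifies these forms with $\C^\rho$-valued functions, where $\rho=\binom{n+k}{p}$. Forms of type $(p,*)$ are then sums $f=\sum_I d\bar z_I\wedge f_I$ with $f_I\in\Ci(V,\C^\rho)$. Since $d\gamma\equiv\sum_j(L_j\gamma)\,d\bar z_j$ modulo $\mathcal J$ for functions $\gamma$, the Leibniz rule gives
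\begin{equation}\label{koszul}
\opa f=\sum_{j,I}d\bar z_j\wedge d\bar z_I\wedge D_j^+f_I,
\qquad D_j^+=L_j+A_j,
\end{equation}
with smooth matrices $A_j$. The $D_j^+$ commute, because $\opa^2=0$. Define $D_j^-$ by
\[
\int D_j^+a\cdot b=-\int a\cdot D_j^-b
\]
for compactly supported $b$. Here the dot is the bilinear product on $\C^\rho$, and all integrals are taken with respect to $dx$. The $D_j^-$ also commute, and each is again $L_j$ plus a matrix. We set
\[
S_+=\{q+1,\dots,n\},\qquad S_-=\{1,\dots,q\}.
\]

The hypothesis on the Levi form is used only in the next lemma.

\begin{lem}\label{phases}
There are polynomials $\phi_+,\phi_-$ of degree two and a constant $\mu>0$ such that $d\phi_\pm(0)=\pm i\,dt_1$ and
\begin{gather}
\re\phi_\pm\leq-\tfrac12|x|^2,\qquad \phi_++\phi_-=-2|z|^2-2\mu|t|^2,\label{decay}\\
L_j\phi_\pm=O(|x|^2)\quad\text{for } j\in S_\pm.\label{order}
\end{gather}
\end{lem}

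\begin{proof}
For every homogeneous quadratic polynomial $G(x)$ we have
\begin{equation}\label{quad}
L_jG=\pa G/\pa\bar z_j+O(|x|^2).
\end{equation}
Write $L_jt_1=\eta_j+O(|x|^2)$, with $\eta_j$ linear in $z,\bar z,t$. As the $L_j$ commute, $\pa\eta_j/\pa\bar z_l=\pa\eta_l/\pa\bar z_j$. Hence there is a homogeneous quadratic polynomial $Q$ with $\pa Q/\pa\bar z_j=-\eta_j$ for all $j$. Adding a holomorphic quadratic form in $z$, we may assume that $\im Q(z,0)$ is Hermitian. By \eqref{quad}, the function $w=t_1+Q$ satisfies $L_jw=O(|x|^2)$ for all $j$.

For $\zeta\in\C^n$ let $L=\sum\bar\zeta_jL_j=X+iJX$. Then $[L,\bar L]=2i[JX,X]$. The functions $Lw$ and $\bar L\bar w$ are $O(|x|^2)$, so at the origin
\[
2i\,\mathcal L_{p_0}(\xi,X)=[L,\bar L]w=L\bar L(w-\bar w)=2i\im Q(\zeta,0).
\]
There $dz(X)=\zeta/2$, and \eqref{levi} yields $\im Q(z,0)=|z''|^2-|z'|^2$. Put
\[
\phi_+=iw-2|z'|^2-\mu|t|^2,\qquad \phi_-=-iw-2|z''|^2-\mu|t|^2.
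\]
Then \eqref{order} follows from \eqref{quad}. Also $\re\phi_\pm=-|z|^2-\mu|t|^2+O(|t|\,|x|)$, with the last term independent of $\mu$. This gives \eqref{decay} for large $\mu$.
\end{proof}

Let $K\subset V$ be any closed ball about $0$ so small that $\pa\phi_-/\pa t_1\neq0$ on $K$. We write $\|\cdot\|_m$ for the $\mathcal C^m$-norm on $K$, and $\mathcal D_K$ for the smooth $\C^\rho$-valued functions supported in $K$. Fix a real valued $v\in\mathcal D_K$ with $v(0)\neq0$. For an integer $N\geq1$ and $\lambda\geq1$ we define the \textsl{peak functions}
\begin{equation}\label{peak}
u_\pm=\sum_{|\alpha|\leq N}\frac{(-\bar z)^\alpha}{\alpha!}\,(D^\pm)^\alpha\big(e^{\lambda\phi_\pm}v\big)\in\mathcal D_K,
\end{equation}
where $\alpha$ runs over the multi-indices with $\alpha_j=0$ for $j\notin S_\pm$.

\begin{lem}\label{peaks}
Fix $N$ and $m$. As $\lambda\to\infty$,
\begin{enumerate}
\item[(i)] $\|u_\pm\|_m=O(\lambda^m)$;
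\item[(ii)] $\|D_j^\pm u_\pm\|_m=O(\lambda^{m+(2-N)/6})$ for $j\in S_\pm$;
\item[(iii)] $\big|\int u_+\cdot u_-\big|\geq c\lambda^{-n-k/2}$ for some $c>0$;
\item[(iv)] $\int h\cdot u_-=O(\lambda^{-s})$ for every $s$ and every $h$ smooth near $K$.
\end{enumerate}
\end{lem}

\begin{proof}
We omit the sign $\pm$, and let $e_j$ be the $j$-th unit multi-index. For $j\in S$,
\[
D_j\circ\frac{(-\bar z)^\alpha}{\alpha!}D^\alpha
=\frac{(-\bar z)^\alpha}{\alpha!}D^{\alpha+e_j}
-\frac{(-\bar z)^{\alpha-e_j}}{(\alpha-e_j)!}D^\alpha,
\]
the last term being absent if $\alpha_j=0$. So the sum telescopes:
\begin{equation}\label{telescope}
D_ju=\sum_{|\alpha|=N}\frac{(-\bar z)^\alpha}{\alpha!}\,D^{\alpha+e_j}\big(e^{\lambda\phi}v\big).
\end{equation}

For integers $r,\nu\geq0$, a \emph{term of type $(r,\nu)$} is a function $\lambda^r\gamma\,e^{\lambda\phi}$, where $\gamma\in\mathcal D_K$ is independent of $\lambda$ and $\gamma=O(|x|^\nu)$. Differentiating it either produces a factor $\lambda$ or lowers $\nu$ by at most one. Since $|x|^\nu e^{-\lambda|x|^2/2}\leq C_\nu\lambda^{-\nu/2}$, it follows that
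\begin{equation}\label{size}
\|\lambda^r\gamma\,e^{\lambda\phi}\|_m=O(\lambda^{m+r-\nu/2}).
\end{equation}
Next,
\[
D_j(\lambda^r\gamma\,e^{\lambda\phi})=\lambda^r(D_j\gamma)\,e^{\lambda\phi}+\lambda^{r+1}(L_j\phi)\gamma\,e^{\lambda\phi}.
\]
For $j\in S$ these two terms have types $(r,\max(\nu-1,0))$ and $(r+1,\nu+2)$, by \eqref{order}. Thus \emph{each $D_j$ raises $3r-\nu$ by at most one}, whereas each factor $\bar z_l$ raises $\nu$ by one. From \eqref{peak} and \eqref{telescope} we read off that
\begin{align}
u-e^{\lambda\phi}v&\ \text{ is a finite sum of terms with } 3r\leq\nu,\ \ \nu\geq1,\label{u}\\
D_ju&\ \text{ is a finite sum of terms with } 3r\leq\nu+1,\ \ \nu\geq N.\label{Du}
\end{align}
In \eqref{u} we have $r-\nu/2\leq-\nu/6\leq-1/6$, and in \eqref{Du} we have $r-\nu/2\leq(2-N)/6$. Now \eqref{size} gives (i) and (ii).

By \eqref{decay}, the product of the leading terms of $u_+$ and $u_-$ is the nonnegative function $|v|^2e^{-2\lambda(|z|^2+\mu|t|^2)}$. Its integral is at least a positive constant times $\lambda^{-n-k/2}$. By \eqref{u}, every other product of terms is bounded by $C\lambda^r|x|^\nu e^{-\lambda|x|^2}$ with $3r\leq\nu$ and $\nu\geq1$, so its integral is $O(\lambda^{-n-k/2-1/6})$. This proves (iii).

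Finally, for smooth $\gamma$ supported in $K$,
\[
\int\gamma\,e^{\lambda\phi_-}=-\frac1\lambda\int\frac{\pa}{\pa t_1}\Big(\frac{\gamma}{\pa\phi_-/\pa t_1}\Big)e^{\lambda\phi_-}.
\]
We have $|e^{\lambda\phi_-}|\leq1$, so iterating this on each term of $h\cdot u_-$ gives (iv).
\end{proof}

\section{Proofs}

We use the open mapping theorem \cite[Theorem 2.11]{R} in the following form. Let $T:E\to F$ be a continuous linear map of Fr\'echet spaces whose image is of the second category, as is the case when $T$ is onto. Then $T$ is onto and open. Consequently, for each continuous seminorm $\sigma$ on $E$, the seminorm $y\mapsto\inf_{Tx=y}\sigma(x)$ is continuous on $F$.

For a $(p,q)$-form $f$, let $f_*$ be its coefficient of $d\bar z_1\wedge\dots\wedge d\bar z_q$ in the chart. When $q=0$ this is $f$ itself.

\begin{proof}[Proof of Theorem~\ref{global}]
Suppose that $\opa\Ci_{p,q}(M)$ is closed, and that finitely many forms $h_1,\dots,h_\ell\in\mathcal Z^{p,q}(M)$ span $H^{p,q}(M)$. For $b\in\mathcal D_K$ put
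\[
R(b)=\sum_{j\in S_-}\|D_j^-b\|_0+\sum_{i=1}^\ell\Big|\int (h_i)_*\cdot b\Big|,
\]
and note that $R(b)\leq C\|b\|_1$.

Let $f=\opa g+\sum c_ih_i$. By \eqref{koszul}, $(\opa g)_*$ is a sum of expressions $\pm D_j^+g_I$ with $j\in S_-$. Integration by parts therefore gives
\[
\Big|\int f_*\cdot b\Big|\leq C\,(\|g\|_0+|c|)\,R(b).
\]
The map $(g,c)\mapsto f$ sends $\Ci_{p,q-1}(M)\times\C^\ell$ onto $\mathcal Z^{p,q}(M)$. Taking the infimum over $(g,c)$, we obtain a continuous seminorm $\sigma$ on $\Ci_{p,q}(M)$ such that
\begin{equation}\label{closed}
\Big|\int f_*\cdot b\Big|\leq\sigma(f)\,R(b)\qquad\text{for } f\in\mathcal Z^{p,q}(M),\ b\in\mathcal D_K.
\end{equation}

Now let $f\in\Ci_{p,q}(M)$ be arbitrary. If $\opa\tilde f=\opa f$, then \eqref{closed} applies to $f-\tilde f$, whence
\[
\Big|\int f_*\cdot b\Big|\leq\sigma(f)\,R(b)+C\big(\sigma(\tilde f)+\|\tilde f\|_0\big)\|b\|_1.
\]
The range of $\opa$ is closed, hence Fr\'echet. Taking the infimum over $\tilde f$, we obtain a continuous seminorm $\sigma'$ on this range such that
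\begin{equation}\label{all}
\Big|\int f_*\cdot b\Big|\leq\sigma(f)\,R(b)+\sigma'(\opa f)\,\|b\|_1.
\end{equation}

Take $f=d\bar z_1\wedge\dots\wedge d\bar z_q\wedge a$ with $a\in\mathcal D_K$, extended by zero. The coefficients of $\opa f$ are $\pm D_j^+a$ with $j\in S_+$. On forms supported in $K$, any continuous seminorm is bounded by a multiple of some $\|\cdot\|_m$. Hence there are $C$ and $m$ such that, for all $a,b\in\mathcal D_K$,
\begin{equation}\label{apriori}
\Big|\int a\cdot b\Big|\leq C\Big(\|a\|_m\,R(b)+\|b\|_1\sum_{j\in S_+}\|D_j^+a\|_m\Big).
\end{equation}

With $m$ now fixed, choose $N=6m+6n+3k+9$, and take $a=u_+$, $b=u_-$. By (i), (ii) and (iv) of Lemma~\ref{peaks}, the right hand side of \eqref{apriori} is
\[
O(\lambda^{m+1+(2-N)/6})=O(\lambda^{-n-k/2-1/6}).
\]
For large $\lambda$ this contradicts (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Suppose that $H^{p,q+1}((p_0))$ is Hausdorff, and that closed forms $h_1,\dots,h_\ell$, defined near $p_0$, span $H^{p,q}((p_0))$. We only have to supply the two open maps used above. Let $U_1\supset U_2\supset\cdots$ be open balls in $V$, centered at $p_0$ and shrinking to it, on which the $h_i$ are defined.

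The kernel $B$ of $\mathcal Z^{p,q+1}(V)\to H^{p,q+1}((p_0))$ is closed, hence Fr\'echet. It is the union of the first projections of the Fr\'echet spaces
\[
\{(y,\tilde f)\in B\times\Ci_{p,q}(U_s)\mid \opa\tilde f=y\text{ on }U_s\},\qquad s\geq1.
\]
By Baire's theorem one of these projections is onto and open. Fix such an $s$. In the same way, for some $s'\geq s$, the first projection of
\[
\Big\{(f,g,c)\in\mathcal Z^{p,q}(U_s)\times\Ci_{p,q-1}(U_{s'})\times\C^\ell\ \Big|\ f=\opa g+\sum c_ih_i\text{ on }U_{s'}\Big\}
\]
to $\mathcal Z^{p,q}(U_s)$ is onto and open.

Choose $K\subset U_{s'}$. The second of these maps gives \eqref{closed}, with $U_s$ in place of $M$. The first then gives \eqref{all} for $f\in\Ci_{p,q}(V)$, with $\sigma'$ a continuous seminorm on $B$, since $\opa f\in B$. Thus \eqref{apriori} holds, and we reach the same contradiction. The assertion on the Poincar\'e lemma follows because the zero space is Hausdorff and finite dimensional.
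\end{proof}

\section{Remarks}

The bundle of $(p,0)$-forms entered only through \eqref{koszul}. Both theorems therefore hold, with the same proofs, for forms with values in any complex vector bundle of positive rank carrying a flat partial connection along $T^{0,1}M$. No local frame of $CR$ sections is required.

The two corollaries of \cite{BHN} on pseudoconcave manifolds are deduced there from Theorems~\ref{global} and~\ref{local} together with vanishing theorems in top degree, and that deduction is unchanged. We have not considered the variants for currents in \cite[\S6]{BHN}.

\end{document}
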